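\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\OP}{{\mathcal O}_{{\mathbb P}^n}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem*{mthm}{Main~Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\begin{document}

\title[Exponential bounds for ACM bundles]{Exponential bounds for
arithmetically Cohen-Macaulay bundles on general hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a general hypersurface of large degree in $\mathbb{P}^n$, a non-split
arithmetically Cohen-Macaulay bundle with a pure resolution has rank at
least $(1+\sqrt2)^{n-o(n)}$. For large $n$ this exceeds the square of the
bound conjectured by Ravindra and Tripathi. We also bound the number of
generators when the degrees in the resolution are allowed to vary.
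\end{abstract}
\maketitle

\section{Introduction}
Mohan Kumar, Rao and Ravindra \cite{MKRR1,MKRR2} showed that rank two
{\it arithmetically Cohen-Macaulay} (ACM) bundles split on a general
hypersurface $X\subset\PP^n$ when $n\geq4$ and the degree $d$ is at least
six. Here we ask how large the rank must be before splitting can fail.
Buchweitz, Greuel and Schreyer \cite{BGS} conjecture that a non-split ACM
bundle on any smooth $X$ has rank at least $2^{\lfloor n/2\rfloor-1}$. For
$X$ general of large degree, Ravindra and Tripathi \cite{RT} conjecture the
bound $2^{\lfloor n/2\rfloor}$.

Let $E$ be an ACM bundle on $X$, with minimal generators of degrees
$a_1\leq\dots\leq a_m$ and minimal relations on $\PP^n$ of degrees
$b_1\leq\dots\leq b_m$. We call $\max\{a_m-a_1,\,b_m-b_1\}$ the {\it
spread} of $E$, and we call $E$ {\it pure} if its spread is zero. Ulrich
bundles are pure, and so are the pull-backs of spinor bundles in Example
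\ref{ex} below. Put
$$\lambda(w)=\frac1{\sqrt{2+2w}-1}.$$

\begin{mthm}
Fix $0\leq w<\frac12$. There is a constant $c=c(w)>0$ such that for every
$n\geq3$ and every $d\geq d_0(n,w)$, the following hold on a general complex
hypersurface of degree $d$ in $\PP^n$.
\begin{enumerate}
\item A non-split ACM bundle of spread at most $wd$ needs at least
$c\,n^{-3/2}\lambda(w)^n$ generators.
\item A non-split pure ACM bundle has rank at least
$c\,n^{-3/2}(1+\sqrt2)^n$.
\end{enumerate}
\end{mthm}

For large $n$, part (2) proves the conjecture of \cite{RT} for pure bundles,
with the base $\sqrt2$ replaced by $1+\sqrt2$. Applied to a bundle and its
syzygy bundle, the same conjecture predicts at least
$2^{\lfloor n/2\rfloor+1}$ generators. Since $\lambda(0.45)>\sqrt2$, part
(1) proves this for large $n$ whenever the spread is at most $0.45\,d$.

Every smooth $X$ of degree at least two carries a non-split ACM bundle of
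rank $2^{n-2}$ with $2^{n-1}$ generators (Example \ref{ex}). As
$\lambda(w)>2$ for $w<\frac18$, we obtain the following contrast with
quadrics, whose smallest non-split ACM bundles are the spinor bundles.

\begin{cor}
Let $n$ be large, and let $X\subset\PP^n$ be general of degree $d\geq
d_0(n)$. A non-split ACM bundle of the least possible rank on $X$ is not
pure. One with the least possible number of generators has spread greater
than $d/9$.
\end{cor}

The method also shows that Ulrich bundles on a general double cover of
$\PP^n$ with large branch degree have rank at least $6^{n/2-o(n)}$
(Corollary \ref{double}).

We do not settle either conjecture for arbitrary ACM bundles. Our proof needs
the restriction on the spread, and for bundles that are not pure it bounds
the number of generators and not the rank. We make no attempt to compute $c$
or $d_0$.

The closest earlier results are these. Rank three is treated in
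\cite{RT,RT2}, and Erman \cite{Erman} proved the conjecture of \cite{BGS}
for generic polynomials of given degree and strength. For Ulrich bundles,
Lopez, Raychaudhury and Takahashi \cite{LRT} gave a bound linear in $n$, and
Dhillon, Ramanathan and Visscher \cite{DRV} obtained the bound of \cite{BGS}
in even degree from $K$-theory. A count of parameters, in the manner of
\cite{Beauville}, gives part (1) with $(\frac12+w)^{-1/2}$ in place of
$\lambda(w)$; see \eqref{count}. This is the conjectured base when $w=0$,
and is smaller when $w>0$.

As in \cite{MKRR1}, generality is used through the fact that $E$ deforms
with $X$, so that all forms of degree $d$ annihilate its stable
endomorphisms. We play this against the rate at which spaces of matrices
grow under multiplication by forms. The growth estimate rests on the
following case of a theorem of King \cite[\S6]{King}.

\begin{thm}\label{king}
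Let $T_0,\dots,T_n:U\to U'$ be linear maps of non-zero finite dimensional
complex vector spaces, and let $\mu=\dim U'/\dim U$. Assume that this
Kronecker module is stable, that is, $\dim W'>\mu\dim W$ for every proper
non-zero submodule $(W,W')$. Then there are Hermitian metrics on $U$ and
$U'$ for which $\sum T_iT_i^*=1$ and $\sum T_i^*T_i=\mu$.
\end{thm}

\section{ACM bundles and matrix factorizations}
The ground field is $\mathbb C$. Let $S=\mathbb C[x_0,\dots,x_n]$, let
$V=S_1$, and let $s(y)=\dim S_y$. Let $X$ be a smooth hypersurface defined
by $f\in S_d$. By \cite{Eisenbud}, the module of twisted sections of an ACM
bundle $E$ on $X$ is the cokernel of the map $\Phi$ in a {\it matrix
factorization}
\begin{equation}\label{mf}
F_0(-d)\stackrel{\Psi}\to F_1\stackrel{\Phi}\to F_0,\qquad
\Phi\Psi=f,\quad\Psi\Phi=f,
\end{equation}
where $F_0=\bigoplus_{i=1}^mS(-a_i)$ and $F_1=\bigoplus_{i=1}^mS(-b_i)$. We
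call $m$ the size of the factorization. If $E$ has rank $r$, then $\det\Phi$
is a constant multiple of $f^r$.

We call \eqref{mf} {\it non-trivial} if neither $\Phi$ nor $\Psi$ is
divisible by $f$. This holds when $E$ is not split. Indeed, if $f$ divides
$\Psi$ then $\Phi$ is invertible and $E=0$, while if $f$ divides $\Phi$ then
the cokernel of $\Phi$ is $F_0/fF_0$.

\begin{ex}\label{ex}
An expression $f=\sum_{i=1}^k g_ih_i$, with $k\geq2$ and all factors of
positive degree, gives a factorization of size $2^{k-1}$ and a non-split
bundle of rank $2^{k-2}$ \cite{BGS}. We may always take $k=n$, using the
linear forms that vanish at a point of $X$. If $d$ is even, a general $f$ is
a sum of $2^n$ squares \cite{FOS}. We may then take $k=2^{n-1}$ and all
factors of degree $d/2$. The resulting pull-back of a spinor bundle is pure,
and its rank is independent of $d$.
\end{ex}

Consider the graded free modules of rank $2m^2$
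\begin{align*}
A^0&=\Hom(F_0,F_0)\oplus\Hom(F_1,F_1),\\
A^1&=\Hom(F_1,F_0)\oplus\Hom(F_0(-d),F_1),
\end{align*}
and the maps $\partial^0:A^0\to A^1$ and $\partial^1:A^1\to A^0(d)$ given by
\begin{align*}
\partial^0(P,Q)&=(\Phi Q-P\Phi,\ \Psi P-Q\Psi),\\
\partial^1(H,K)&=(\Phi K+H\Psi,\ \Psi H+K\Phi).
\end{align*}
Let $Z^i\subset A^i$ be the kernel of $\partial^i$.

\begin{lemma}\label{general}
Fix $n$ and $d$. For general $f\in S_d$, every factorization \eqref{mf} of
size at most $3^nd$ and spread at most $d$ has the following properties.
\begin{enumerate}
\item For each $g\in S_d$ there is $(H,K)\in A^1_0$ with
$\partial^1(H,K)=(g,g)$.
\item For all $t$, we have $S_dZ^0_t\subset\partial^1A^1_t$ and
$S_dZ^1_t\subset\partial^0A^0_{t+d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Phi$ and $\Psi$ are non-zero, there are finitely many possibilities
for $(F_0,F_1)$ up to twist. For each of them, the triples $(\Phi,\Psi,f)$
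satisfying \eqref{mf} form a scheme of finite type over the affine space
$S_d$. By \cite[III.10.6]{Hartshorne}, the map on Zariski tangent spaces is
onto at every point lying over a general $f$. A tangent vector is a triple
$(H,K,g)$ with $\partial^1(H,K)=(g,g)$. This proves (1).

With $g,H,K$ as in (1), take $(P,Q)\in Z^0_t$ and $(H',K')\in Z^1_t$. Direct
substitution gives
$$g(P,Q)=\partial^1(HQ,KP),\qquad g(H',K')=\partial^0(HK',KH').$$
This proves (2).
\end{proof}

\section{Growth of subspaces}
This section does not involve hypersurfaces. Let $Z$ be a finite dimensional
subspace of one graded piece of a graded $S$-module $M$. We say that $Z$ has
{\it height at most} $h$ if $SZ$ can be embedded in a free module so that
all coordinates of elements of $Z$ are forms of degree at most $h$, of a
fixed degree in each coordinate. Subspaces of $Z$ then have height at most
$h$, and $VZ$ has height at most $h+1$.

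The first estimate is classical, and goes back to Macaulay and Sperner.

\begin{lemma}\label{min}
If $Z$ has height at most $h$, where $h\geq0$, then
$$\dim VZ\geq\Bigl(1+\frac n{h+1}\Bigr)\dim Z.$$
Consequently $\dim S_tZ\geq\dim Z\cdot s(h+t)/s(h)$.
\end{lemma}

\begin{proof}
Passing to initial terms and treating each coordinate separately, we may
assume that $Z$ is spanned by monomials of degree $y\leq h$. For
$x^\alpha\in Z$, give the pair $(x^\alpha,x_ix^\alpha)$ the weight
$\alpha_i+1$. The pairs with a given first entry have total weight $y+n+1$.
Those with a given second entry have total weight at most $y+1$.
\end{proof}

The next estimate goes the other way. The space $S_y$ grows by the factor
$1+n/(y+1)$, and at the next step by $1+n/(y+2)$. A semistable subspace of
any module must slow down at least as much.

\begin{lemma}\label{slow}
Let $Z\neq0$, and let $\mu=1+n/v$ for a real number $v>0$. Suppose that
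$\dim VZ'\geq\mu\dim Z'$ for all $Z'\subset Z$, with equality for $Z'=Z$.
Then
$$\dim S_2Z\leq\Bigl(1+\frac n{v+1}\Bigr)\dim VZ.$$
\end{lemma}

\begin{proof}
For a Kronecker module $T_0,\dots,T_n:U\to U'$, consider the Koszul map
$$\delta:\wedge^2V\otimes U\to V\otimes U',\qquad
x_i\wedge x_j\otimes z\mapsto x_i\otimes T_jz-x_j\otimes T_iz.$$
Let $D=\dim U'$. We claim that if the module is semistable with
$D=\mu\dim U$, then $\delta$ has rank at least $nvD/(v+1)$.

A semistable module has a filtration whose factors are stable with the same
$\mu$, and the rank of $\delta$ is at least the sum of its ranks on the
factors. So we may assume that the module is stable. Choose metrics as in
Theorem \ref{king}, and take the bases $x_i$ and $x_i\wedge x_j$, $i<j$, to
be orthonormal. Then $\delta\delta^*=1-\Theta$, where the $(i,j)$-th block
of $\Theta$ is $T_jT_i^*$. We have $\tr\Theta=D$ and
$$\tr\Theta^2=\sum_{i,j}\tr(T_jT_i^*T_iT_j^*)=\mu D.$$
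Thus $\delta\delta^*$ has trace $nD$, and its square has trace
$(n-1+\mu)D$. By the Cauchy-Schwarz inequality,
$$\operatorname{rank}\delta\geq\frac{n^2D}{n-1+\mu}=\frac{nvD}{v+1},$$
as claimed.

Now let $U=Z$ and $U'=VZ$, with $T_i$ the multiplication by $x_i$. The
hypothesis says that this module is semistable. Since $S_2Z$ is a quotient
of the cokernel of $\delta$, its dimension is at most
$(n+1-nv/(v+1))D=(1+n/(v+1))D$.
\end{proof}

For arbitrary $Z$ and a real number $u>0$, we measure the slowly growing
part of $Z$ by
$$\sigma(Z,u)=\max_{Z'\subset Z}\bigl\{(u+n)\dim Z'-u\dim VZ'\bigr\}\geq0.$$
Passing to the subspace that grows least is familiar from Harder-Narasimhan
filtrations, and from Petridis' proof of the Pl\"unnecke inequalities
\cite{Petridis}.

\begin{lemma}\label{persist}
If $Z$ has height at most $h$, where $h\geq 0$, then
$$\sigma(VZ,u+1)\geq\Bigl(1+\frac{n-1}{h+2}\Bigr)\sigma(Z,u).$$
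\end{lemma}

\begin{proof}
We may assume that $\sigma(Z,u)>0$. Let $Z'$ attain the maximum. Choose
$0=Z'_0\subset Z'_1\subset\dots\subset Z'_l=Z'$ as follows. Inside
$M/SZ'_{i-1}$, let $U_i=Z'_i/Z'_{i-1}$ be a non-zero subspace of
$Z'/Z'_{i-1}$ for which the ratio $\mu_i=\dim VU_i/\dim U_i$ is least. Then
$\mu_1\leq\dots\leq\mu_l$, and $\dim S_jZ'=\sum_i\dim S_jU_i$ for all $j$.

Lemma \ref{min} gives $\mu_1\geq1+n/(h+1)$. Also $\mu_l\leq1+n/u$, since
otherwise $Z'_{l-1}$ would give a larger value than $Z'$. Hence
$\mu_i=1+n/v_i$ with $u\leq v_i\leq h+1$, and
$$\sigma(Z,u)=\sum_i\frac{n(v_i-u)}{v_i}\dim U_i.$$
Lemma \ref{slow} applies to each $U_i$, so that
\begin{align*}
\sigma(VZ,u+1)&\geq(u+1+n)\dim VZ'-(u+1)\dim S_2Z'\\
&\geq\sum_i\frac{n(v_i-u)}{v_i+1}\dim VU_i\\
&=\sum_i\frac{v_i+n}{v_i+1}\cdot\frac{n(v_i-u)}{v_i}\dim U_i.
\end{align*}
Finally, $(v_i+n)/(v_i+1)\geq1+(n-1)/(h+2)$.
\end{proof}

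A slowly growing space can be the image of a quickly growing one only if the
kernel is large. The next lemma makes this precise. For a fixed $d$, put
$$G(u)=\prod_{t=0}^{d-1}\Bigl(1+\frac{n-1}{u+t}\Bigr).$$

\begin{lemma}\label{step}
Let $L=\bigoplus S(y_i)$ be free of finite rank, with all $y_i\leq k$ for an
integer $k\geq d$. Let $\partial:L\to M$ be a homogeneous map with kernel
$C$. Suppose that $Z\subset M$ has height at most $h$, where $h\geq0$, and
that $S_dZ\subset\partial L_0$. Then
\begin{equation}\label{always}
\dim L_0\geq G(h+2)\dim Z.
\end{equation}
Moreover, for each integer $\tau\geq1$, at least one of the following holds:
\begin{align}
\dim L_0&\geq G(k+1-d)\dim Z,\label{fast}\\
\dim C_\tau&\geq\frac\tau{k+\tau}\,G(h+2)\dim Z.\label{cycles}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{always} follows from Lemma \ref{min}. Put $Y_t=S_tZ$,
$u_t=k+1-d+t$ and $\sigma_t=\sigma(Y_t,u_t)$.

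Suppose first that $\sigma_t\leq\dim Y_t$ for all $0\leq t<d$. Since
$\sigma_t\geq(u_t+n)\dim Y_t-u_t\dim Y_{t+1}$, we get
$\dim Y_{t+1}\geq(1+(n-1)/u_t)\dim Y_t$ for these $t$. This gives
\eqref{fast}.

Otherwise $\sigma_t>\dim Y_t$ for some $t<d$. Using Lemma \ref{min} up to
that $t$, and Lemma \ref{persist} from there on, we find that
\begin{equation}\label{sigma}
\sigma_{d+j}\geq G(h+2)\dim Z\qquad\text{for all }j\geq0.
\end{equation}
Fix $j$, and let $u=u_{d+j}=k+j+1$. Let $B\subset Y_{d+j}$ attain
$\sigma_{d+j}$, and let $W\subset L_j$ be its preimage. Since
$Y_{d+j}\subset\partial L_j$, we have
$$\dim W=\dim C_j+\dim B,\qquad\dim VW\leq\dim C_{j+1}+\dim VB.$$
The space $W$ has height at most $k+j$, so $u\dim VW\geq(u+n)\dim W$ by
Lemma \ref{min}. It follows that
$$\dim C_{j+1}\geq\dim C_j+\frac{\sigma_{d+j}}{k+j+1}.$$
Summing over $0\leq j<\tau$ and using \eqref{sigma} gives \eqref{cycles}.
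\end{proof}

\section{Proof of main theorem}
From now on, $f$ defines a smooth hypersurface and is general in the sense
of Lemma \ref{general}. We consider a non-trivial factorization \eqref{mf}
of size $m\leq3^nd$ and spread at most $wd$. Put
$$p=b_m-a_1,\qquad q=d+a_m-b_1,\qquad e=\lfloor wd\rfloor.$$
Then $p,q\geq0$ and $p+q\leq d+2e$. Interchanging $\Phi$ and $\Psi$
preserves the size and the spread and interchanges $p$ and $q$. So we may
assume that $p\leq q$. Put $p'=d+2e-p$, so that $p\leq q\leq p'$.

The entries of elements of $A^0_t$ have degree at most $t+e$, and those of
elements of $A^1_t$ have degree at most $t+p'$. In particular $Z^0_t$ has
height at most $t+e$. Since $\Phi$ is injective, an element $(H,K)$ of $Z^1$
is determined by $H$. Hence $Z^1_t$ has height at most $t+p$.

\begin{lemma}\label{start}
We have
\begin{equation}\label{count}
m^2s(p)\geq s(d)-1,
\end{equation}
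and for every $t\geq0$,
$$\dim Z^1_t\geq(s(d)-1)\frac{s(p+t)}{s(p)}-s(d+t).$$
\end{lemma}

\begin{proof}
Let $N\subset A^1$ be the preimage under $\partial^1$ of the module of pairs
$(g,g)$ with $g\in S$. Let $\overline N$ be its projection to
$\Hom(F_1,F_0)$. If $(0,K)\in N_0$, then $\Phi K=g$ for some $g\in S_d$, and
so $fK=g\Psi$. As $f$ is irreducible and does not divide $\Psi$, the form
$g$ is a constant multiple of $f$, and $K$ is a constant multiple of $\Psi$.
Lemma \ref{general}(1) now gives $\dim\overline N_0\geq s(d)-1$, which
implies \eqref{count}. For the second assertion, apply Lemma \ref{min} to
$\overline N_0$, and note that
$\dim\overline N_t\leq\dim N_t\leq\dim Z^1_t+s(d+t)$.
\end{proof}

We first prove part (1) of the Main Theorem. Fix $n$, and suppose that we
have factorizations as above, all of the same size $m$, for infinitely many
$d$. Write $\alpha\gtrsim\beta$ if $\alpha\geq c\beta$ for some $c>0$
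depending only on $w$. We will show that
\begin{equation}\label{goal}
m^2\gtrsim n^{-3}\lambda^{2(n-1)},\qquad\text{where }\lambda=\lambda(w).
\end{equation}
This suffices. Indeed $\lambda^2\leq3+2\sqrt2<6$, and we may take $c\leq1$.
So if part (1) failed for infinitely many $d$, it would fail infinitely
often with a single size $m\leq3^n$.

Passing to a subsequence, we may assume that $p/d$ tends to a limit $x$.
Then $p'/d$ tends to $x'=1+2w-x$, and
\begin{equation}\label{order}
x\leq\tfrac12+w\leq x'.
\end{equation}
If $x\leq\frac16$, then \eqref{count} gives $m^2\geq6^n$, and \eqref{goal}
holds. So assume that $x>\frac16$. Put
$$\kappa=\frac{1+x}{xx'}.$$
Then $\kappa\geq\lambda^2$, because
$$\frac1\kappa=3+2w-(1+x)-\frac{2+2w}{1+x}\leq\bigl(\sqrt{2+2w}-1\bigr)^2.$$

Let $\tau=\lfloor d/n\rfloor$. By Lemma \ref{general}(2), Lemma \ref{step}
applies to each row of the table below. The limits of $h/d$ and $k/d$ in row
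$i$ are $h_i+i/n$ and $k_i+i/n$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
i&Z&L_0&h_i&k_i\\ \hline
1&Z^1_{\tau}&A^0_{d+\tau}&x&1+w\\
2&Z^0_{d+2\tau}&A^1_{d+2\tau}&1+w&1+x'\\
3&Z^1_{d+3\tau}&A^0_{2d+3\tau}&1+x&2+w\\
4&Z^0_{2d+4\tau}&A^1_{2d+4\tau}&2+w&2+x'
\end{array}
\]
In each of the first three rows, the space $C_\tau$ of Lemma \ref{step} is
the space $Z$ of the next row.

In each row the numbers $n!\dim Z/d^n$ are bounded. After passing to a
further subsequence, they have a limit $z_i$ in row $i$. Since $x<1$, Lemma
\ref{start} gives
$$z_1\geq\Bigl(1+\frac1{nx}\Bigr)^n-\Bigl(1+\frac1n\Bigr)^n
\geq\frac1x-1\geq\frac12-w.$$
This is the step that requires $w<\frac12$.

Now let $d\to\infty$ in Lemma \ref{step}. We have $\dim L_0\leq2m^2s(k)$.
Also, $G(u)$ tends to $(1+1/y)^{n-1}$ when $u/d$ tends to $y>0$. The numbers
$h_i$ and $k_i$ lie between $\frac16$ and $4$, and adding $i/n$ to a number
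in this range changes its $(n-1)$-st power by a bounded factor. Hence for
$i=1,2,3$, at least one of the following holds:
\begin{align}
m^2&\gtrsim z_i\,(k_i-1+i/n)^{-(n-1)},\label{stop}\\
z_{i+1}&\gtrsim n^{-1}z_i\,(1+1/h_i)^{n-1}.\label{go}
\end{align}
In the same way, \eqref{always} for the last row gives
\begin{equation}\label{last}
m^2\gtrsim z_4\Bigl(\frac{1+1/h_4}{k_4}\Bigr)^{n-1}.
\end{equation}
Let $i$ be the first of the indices $1,2,3$ for which \eqref{stop} holds,
and let $i=4$ if there is none.

\subsection*{Case $i=1$}
Since $\sqrt{2+2w}\geq1+\sqrt w$, we have $w\leq\lambda^{-2}$. As
$\lambda^{-2}>\frac16$, this gives
$m^2\gtrsim(w+1/n)^{-(n-1)}\gtrsim\lambda^{2(n-1)}$.

\subsection*{Case $i=2$}
One use of \eqref{go}, followed by \eqref{stop}, gives
$m^2\gtrsim n^{-1}\kappa^{n-1}$.

\subsection*{Case $i=3$}
Two uses of \eqref{go}, followed by \eqref{stop}, give
$$m^2\gtrsim n^{-2}\Bigl(\frac{(1+x)(2+w)}{x(1+w)^2}\Bigr)^{n-1}.$$
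By \eqref{order}, $(2+w)x'\geq(2+w)(\frac12+w)\geq(1+w)^2$. So the fraction
in parentheses is at least $\kappa$.

\subsection*{Case $i=4$}
Three uses of \eqref{go}, followed by \eqref{last}, give
$$m^2\gtrsim n^{-3}\Bigl(\frac{(2+x)(3+w)}{x(1+w)(2+x')}\Bigr)^{n-1}.$$
The fraction in parentheses, divided by $\kappa$, equals
$$\frac{2+x}{1+x}\cdot\frac{(3+w)x'}{(1+w)(2+x')}
\geq\frac{(3+w)x'}{(1+w)(1+x')}\geq1.$$
Here the first inequality uses $x\leq x'$, and the second uses
$2x'\geq1+w$.

\medskip
Thus \eqref{goal} holds in every case, and part (1) is proved.

\subsection*{The rank of a pure bundle}
For part (2) we take $w=0$. As before, it is enough to consider non-split
pure bundles of a single rank $r\leq3^n$, given for infinitely many $d$,
with $p/d\to x$. Their presentation matrices have entries of degree $p$ or
$d-p$. Here $p\geq1$, since the factorization is non-trivial. Taking
determinants gives $rd\geq mp$. In particular $m\leq3^nd$, so Lemma
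\ref{start} applies.

If $x>\frac16$, then $r\geq m/6$ for large $d$, and we conclude by part (1).
If $x\leq\frac16$, we use \eqref{count} to get
$$r^2\geq\frac{p^2}{d^2}\cdot\frac{s(d)-1}{s(p)}.$$
Since $n\geq3$, the right side tends to infinity if $x=0$, and otherwise it
tends to $x^{2-n}\geq6^{n-2}$. As $6>(1+\sqrt2)^2$, part (2) follows after
decreasing $c$. \qed

\medskip
Finally, let $\pi:Y\to\PP^n$ be the double cover $y^2=f$, where $d$ is even.
A non-zero bundle $\mathcal E$ on $Y$ is called Ulrich if
$\pi_*\mathcal E$ is trivial.

\begin{cor}\label{double}
There is an absolute constant $c>0$ such that for $n\geq3$, for even
$d\geq d_0(n)$ and for general $f$, every Ulrich bundle on $Y$ has rank at
least $c\,n^{-3/2}6^{n/2}$.
\end{cor}

\begin{proof}
If $\mathcal E$ has rank $r$, then $y$ acts on
$\pi_*\mathcal E=\OP^{\oplus 2r}$ by a matrix $\Phi$ of forms of degree
$d/2$, with $\Phi^2=f$. Apply the proof of part (1) to the factorization
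$(\Phi,\Phi)$. Here $w=0$, $x=x'=\frac12$ and $\kappa=6$. The case $i=1$
gives $(2r)^2\gtrsim n^{n-1}\gtrsim6^{n-1}$, and the other three cases give
$(2r)^2\gtrsim n^{-3}6^{n-1}$.
\end{proof}

\end{document}
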